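# The Bocce criterion in $\mathcal L^1_E$ without weak compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subset of the Bochner–Lebesgue space $\mathcal L^1_E$ is shown to be relatively norm compact if and only if it is uniformly integrable, satisfies the Bocce criterion, and has relatively compact sets of averages. This removes the weak compactness hypothesis from a theorem of Balder, Girardi and Jalby. More precisely, a sharp estimate is given for the measure of noncompactness of an arbitrary set. For sequences, the Bocce criterion alone is shown to be equivalent to subsequential equimeasurability. Finally, the Banach spaces in which the scalar Bocce criterion turns weak into limited convergence are characterized. They include all weakly sequentially complete spaces, and a Banach lattice is among them exactly when it does not contain $C[0,1]$.

## 1. Introduction

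A bounded set in $\mathcal L^1_E$ has three visible ways of failing to be relatively compact. Its functions may concentrate, they may oscillate, or their averages may drift through infinitely many dimensions. Girardi [G] introduced the Bocce criterion to exclude oscillation in $\mathcal L^1_{\mathbb R}$. Balder, Girardi and Jalby [BGJ, Theorems 2.3 and 2.4] proved that a *relatively weakly compact* subset of $\mathcal L^1_E$ is relatively norm compact if and only if it satisfies this criterion and has relatively compact sets of averages.

Weak compactness in $\mathcal L^1_E$ is a delicate hypothesis [DRS], and it does not follow from uniform integrability and compactness of the averages. Díaz and Mayoral [DM] (see also [N]) characterized norm compactness by uniform integrability, tightness and a scalar condition. Their first two conditions, however, already imply both weak compactness and compactness of the averages [BGJ, Section 4]. We show that the three visible obstructions are the only ones.

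Section 2 determines what the sequential Bocce criterion means when nothing else is assumed, and deduces criteria for convergence in measure, in the Pettis norm and in norm. Section 3 proves that the Hausdorff measure of noncompactness of any set satisfies
$$\chi(K)\le u(K)+\beta(K)+\delta(K),$$
where the three terms measure the three obstructions. Equality can occur for any values of these terms. Earlier estimates for $\chi$ in spaces of vector functions, of Riesz rather than Bocce type, are in [V].

Section 4 concerns limited convergence. The Bocce theorem for this mode [BGJ, Theorem 3.8] assumes that $E^*$ has the Radon–Nikodým property (RNP). We find its exact range of validity, which is much larger. Section 5 identifies this range among Banach lattices and among spaces not containing $\ell^1$.

Throughout, $E$ is a real Banach space with closed unit ball $B_E$, and $(\Omega,\mathcal F,\mu)$ is a complete probability space. We write $\mathcal F^+(B)$ for the measurable subsets of $B$ of positive measure, and $\mathcal F^+=\mathcal F^+(\Omega)$. The dual of $\mathcal L^1_E$ is represented by the space $\mathcal L^\infty_{E^*}[E]$ of bounded weak\* measurable functions $b:\Omega\to E^*$ [IT]. The Pettis norm of $f$ is $\sup_{x^*\in B_{E^*}}\|x^*f\|_1$. A set is *weakly precompact* if every sequence in it has a weakly Cauchy subsequence. Weakly precompact subsets of $\mathcal L^1_E$ are uniformly integrable (cf. [DU, IV.2.4]).

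For $A\in\mathcal F^+$, the average and the Bocce oscillation of $f$ over $A$ are
$$m_A(f)=\frac1{\mu(A)}\int_Af\,d\mu,\qquad \operatorname{osc}_Af=m_A\big(\|f-m_A(f)\|\big).$$
For every $x\in E$,
$$\tfrac12\operatorname{osc}_Af\le m_A(\|f-x\|)\le\operatorname{osc}_Af+\|m_A(f)-x\|.\tag{1.1}$$
Given a set or sequence $K$, we put $\Delta_B=\{m_B(f):f\in K\}$. Conditional expectation with respect to a finite partition $\pi$ is denoted by $E_\pi$.

## 2. Strong Convergence without Weak Convergence

We begin with the oscillation conditions of [G] and [B], in the form used in [BGJ].

**Definition 2.1.** A sequence $(f_k)$ in $\mathcal L^1_E$ satisfies the *sequential Bocce criterion* if, given a subsequence $(f_{k_j})$, $\epsilon>0$ and $B\in\mathcal F^+$, some $A\in\mathcal F^+(B)$ has $\liminf_j\operatorname{osc}_Af_{k_j}<\epsilon$.

A set $K$ satisfies the *Bocce criterion* if, given $\epsilon>0$ and $B\in\mathcal F^+$, there is a finite $\mathcal A\subset\mathcal F^+(B)$ with $\min_{A\in\mathcal A}\operatorname{osc}_Af<\epsilon$ for all $f\in K$.

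The next notion goes back to Grothendieck in the scalar case.

**Definition 2.2.** A sequence $(g_j)$ is *equimeasurable* if for each $\epsilon>0$ there is a measurable partition $A_0,\dots,A_n$ of $\Omega$ with $\mu(A_0)<\epsilon$ and
$$\operatorname{diam}g_j(A_i)\le\epsilon\qquad\text{for all }j\text{ and all }i\ge1.$$

By Egorov's theorem, finitely many strongly measurable functions always admit such partitions. Absorbing null cells into $A_0$, we may take $A_1,\dots,A_n$ in $\mathcal F^+$. Then
$$\|g_j(\omega)-m_{A_i}(g_j)\|\le\epsilon\qquad(\omega\in A_i,\ i\ge1).\tag{2.1}$$

The sequences in the next three theorems are not assumed to be bounded.

**Theorem 2.3.** *A sequence in $\mathcal L^1_E$ satisfies the sequential Bocce criterion if and only if each of its subsequences has an equimeasurable subsequence.*

**Theorem 2.4.** *A sequence $(f_k)$ in $\mathcal L^1_E$ is relatively norm compact if and only if*

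1. *$(f_k)$ is uniformly integrable;*
2. *$(f_k)$ satisfies the sequential Bocce criterion;*
3. *$\Delta_B$ is relatively norm compact for each $B\in\mathcal F^+$.*

*In place of (3) one may use*

- *(3\*) for each subsequence, $(f_{k_j}(\omega))_j$ has a norm cluster point for almost every $\omega$.*

*Moreover, (2) and (3\*) together are equivalent to relative compactness in measure, and they follow from (2) and (3).*

**Theorem 2.5.** *A sequence $(f_k)$ converges to $f_0\in\mathcal L^1_E$ both in measure and in the Pettis norm if and only if it satisfies (2) and*

- *(3′) $\|m_B(f_k)-m_B(f_0)\|\to0$ for each $B\in\mathcal F^+$.*

*It converges strongly to $f_0$ if and only if it satisfies (1), (2) and (3′).*

Theorem 2.4 contains [BGJ, Theorem 2.3]. It also shows that weak convergence there may be replaced by the weak Cauchy property, despite the caution that follows that theorem. Indeed, a weakly Cauchy sequence satisfies (1), so under (2) and (3) it is relatively norm compact and therefore converges.

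Every tight sequence satisfies (3\*). Thus the convergence in measure in [BGJ, Theorem 4.8] requires neither boundedness nor separability.

The proofs start from an exhaustion argument. Jalby used exhaustion for a related oscillation condition (see [BGJ, Section 6]). Here the subsequence must be chosen along with the sets.

**Lemma 2.6.** *Let $(f_k)$ satisfy the sequential Bocce criterion, let $M\subset\mathbb N$ be infinite, and let $0<\eta<1$. There are an infinite $N\subset M$ and a finite measurable partition $\pi$ such that*
$$\mu\big[\|f_k-E_\pi f_k\|>\eta\big]<\eta\qquad(k\in N).$$

*Proof.* Put $\epsilon=\eta^2/2$, $M_0=M$ and $B_0=\Omega$. As long as $\mu(B_{i-1})\ge\eta/2$, consider the sets $A\in\mathcal F^+(B_{i-1})$ such that $\operatorname{osc}_Af_k<\epsilon$ for infinitely many $k\in M_{i-1}$. The criterion says that such sets exist. Choose one, $A_i$, whose measure exceeds half the supremum of their measures. Put
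$$M_i=\{k\in M_{i-1}:\operatorname{osc}_{A_i}f_k<\epsilon\},\qquad B_i=B_{i-1}\setminus A_i.$$

Suppose that this never stops. Then $B=\bigcap_iB_i$ has positive measure. Apply the criterion to $B$ and to a subsequence $(f_{k_j})$ with $k_j\in M_j$. The resulting $A\in\mathcal F^+(B)$ was eligible at every step. Hence $\mu(A_i)>\mu(A)/2$ for all $i$, which is impossible for disjoint sets.

So $\mu(B_n)<\eta/2$ for some $n$. Take $N=M_n$ and $\pi=\{A_1,\dots,A_n,B_n\}$. For $k\in N$, the integral of $\|f_k-E_\pi f_k\|$ over $\Omega\setminus B_n$ is at most $\epsilon$. Markov's inequality finishes the proof. ∎

*Proof of Theorem 2.3.* Let $(g_j)$ be equimeasurable, $B\in\mathcal F^+$ and $\epsilon<\mu(B)$. Some $A=B\cap A_i$ with $i\ge1$ has positive measure, and $\operatorname{osc}_Ag_j\le\epsilon$ for all $j$. This proves sufficiency.

Conversely, assume the criterion and fix an infinite $N_0\subset\mathbb N$. Lemma 2.6 gives, recursively, infinite sets $N_j\subset N_{j-1}$ and partitions $\pi_j$ such that
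$$D_{k,j}=\big[\|f_k-E_{\pi_j}f_k\|>2^{-j}\big]$$
has measure less than $2^{-j}$ for $k\in N_j$. For $j\ge2$ and $k\in N_j$, the set
$$C_{k,j}=\big[\|E_{\pi_j}f_k-E_{\pi_{j-1}}f_k\|>2^{2-j}\big]$$
lies in $D_{k,j}\cup D_{k,j-1}$, so its measure is less than $2^{2-j}$. It is also a union of cells of the common refinement of $\pi_j$ and $\pi_{j-1}$, and there are only finitely many such unions. By shrinking $N_j$ before choosing $N_{j+1}$, we arrange that $C_{k,j}$ is the same set $C_j$ for all $k\in N_j$.

Choose increasing $k_j\in N_j$, and put
$$g_j=f_{k_j},\qquad Z_n=\bigcup_{j>n}(C_j\cup D_{k_j,j}).$$
Then $\mu(Z_n)\le5\cdot2^{-n}$. For $j>n$ we have $k_j\in N_i$ whenever $i\le j$. Hence, outside $Z_n$,
$$\|g_j-E_{\pi_n}g_j\|\le2^{-j}+\sum_{i=n+1}^j2^{2-i}\le5\cdot2^{-n}.$$
Thus $\operatorname{diam}g_j(A\setminus Z_n)\le10\cdot2^{-n}$ for $A\in\pi_n$ and $j>n$. A further refinement, by Egorov's theorem, takes care of $g_1,\dots,g_n$. So $(g_j)$ is equimeasurable. ∎

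*Proof of Theorem 2.4.* If $(f_k)$ is relatively compact in measure, every subsequence has an almost uniformly convergent subsequence. Such a subsequence is equimeasurable, so (2) and (3\*) hold.

Now assume (2) and either (3) or (3\*). From any subsequence extract an equimeasurable subsequence $(g_j)$. Fix $\epsilon>0$ and a corresponding partition. Under (3), pass to a subsequence along which each $m_{A_i}(g_j)$, $i\ge1$, converges. Under (3\*), choose successively for $i=1,\dots,n$ a point $\omega_i\in A_i$ and a subsequence along which $g_j(\omega_i)$ converges. In either case the final subsequence satisfies
$$\limsup_{j,l}\ \sup_{\omega\notin A_0}\|g_j(\omega)-g_l(\omega)\|\le2\epsilon.$$
Diagonalizing as $\epsilon\to0$ gives a subsequence that is Cauchy in measure. Thus $(f_k)$ is relatively compact in measure.

The assertions about norm compactness follow from Vitali's theorem and the continuity of $m_B$. ∎

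*Proof of Theorem 2.5.* Convergence in measure gives (2) by Theorem 2.4, and Pettis-norm convergence gives (3′).

Conversely, assume (2) and (3′), and put $h_k=f_k-f_0$. Every subsequence of $(h_k)$ has an equimeasurable subsequence, which tends to $0$ in measure by (2.1) and (3′). Hence $h_k\to0$ in measure.

Fix $\epsilon>0$. By (3′) and the Vitali–Hahn–Saks theorem for vector measures [DU], there is $\eta>0$ such that $\|\int_Ah_k\,d\mu\|\le\epsilon$ for all $k$ whenever $\mu(A)<\eta$. Once $\mu[\|h_k\|>\epsilon]<\eta$, we split this set according to the sign of $x^*h_k$ and obtain $\|x^*h_k\|_1\le3\epsilon$ for all $x^*\in B_{E^*}$. This is Pettis-norm convergence. The last assertion is Vitali's theorem. ∎

Condition (1) cannot be omitted, as a localized form of [BGJ, Example 5.3] shows.

**Example 2.7 (in measure and Pettis $\not\Rightarrow$ strong).** Take Lebesgue measure on $[0,1]$ and $E=\ell^2$. Split $[0,2^{-k}]$ into $4^k$ equal intervals $I_{k,i}$, and put $f_k=2^k\sum_i1_{I_{k,i}}e_i$. Then $f_k\to0$ in measure and its Pettis norm is $2^{-k}$, while $\|f_k\|_1=1$.

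## 3. The Measure of Noncompactness

This section treats sets and makes the criterion quantitative. For a subset of a normed space, $\chi$ denotes the infimum of the $r$ for which finitely many closed balls of radius $r$ cover it. We use the convention $\inf\emptyset=\infty$.

**Definition 3.1.** For a nonempty $K\subset\mathcal L^1_E$, put
$$u(K)=\lim_{c\to\infty}\sup_{f\in K}\int_{[\|f\|\ge c]}\|f\|\,d\mu,\qquad\delta(K)=\sup_{B\in\mathcal F^+}\chi(\Delta_B).$$
Let $\beta(K)$ be the infimum of the $t$ such that for each $B\in\mathcal F^+$ there is a finite $\mathcal A\subset\mathcal F^+(B)$ with
$$\min_{A\in\mathcal A}\operatorname{osc}_Af<t\qquad(f\in K).$$
Let $\rho(K)$ be the infimum of the $t$ such that for each $B\in\mathcal F^+$ there is a finite $\mathcal C\subset\mathcal F^+(B)\times E$ with
$$\min_{(A,x)\in\mathcal C}m_A(\|f-x\|)<t\qquad(f\in K).$$

Thus $\beta(K)=0$ is the Bocce criterion. The index $\rho$ combines oscillation and drift, and for uniformly integrable sets it can be computed exactly.

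**Theorem 3.2.** *Every nonempty $K\subset\mathcal L^1_E$ satisfies*
$$\chi(K)\le u(K)+\rho(K)\le u(K)+\beta(K)+\delta(K).\tag{3.1}$$
*If $K$ is uniformly integrable, then*
$$\rho(K)=\sup_{B\in\mathcal F^+}\frac{\chi(1_BK)}{\mu(B)}\tag{3.2}$$
*and*
$$\max\{\tfrac12\beta(K),\delta(K)\}\le\rho(K)\le\beta(K)+\delta(K).\tag{3.3}$$

Taking all the indices to be zero gives the announced improvement of [BGJ, Theorem 2.4].

**Corollary 3.3.** *A subset $K$ of $\mathcal L^1_E$ is relatively norm compact if and only if*

1. *$K$ is uniformly integrable;*
2. *$K$ satisfies the Bocce criterion;*
3. *$\Delta_B$ is relatively norm compact for each $B\in\mathcal F^+$.*

*Conditions (2) and (3) may be replaced by the single condition $\rho(K)=0$.*

By Vitali's theorem, the same characterization holds in $\mathcal L^p_E$, $1<p<\infty$, if (1) is imposed on $\{\|f\|^p:f\in K\}$.

*Proof of Theorem 3.2.* The left inequality in (1.1) gives $\beta\le2\rho$. The right one gives $\rho\le\beta+\delta$: pair each set $A$ of a collection $\mathcal A$ with the points of a finite net for $\Delta_A$.

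Suppose that the first inequality in (3.1) fails. Choose $s>u(K)$ and $t>\rho(K)$ with $s+t<\chi(K)$. The sets
$$U_g=\{f\in K:\|f-g\|_1>s+t\},\qquad g\in\mathcal L^1_E,$$
have the finite intersection property. Let $\mathcal U$ be an ultrafilter on $K$ containing all of them. Call $A\in\mathcal F^+$ *good* if there is $x_A\in E$ with
$$V_A=\{f\in K:m_A(\|f-x_A\|)<t\}\in\mathcal U.$$
An ultrafilter contains a member of every finite cover of $K$. Since $t>\rho(K)$, every $B\in\mathcal F^+$ therefore contains a good set. Hence a maximal disjoint family of good sets is countable and covers almost all of $\Omega$.

Choose $c$ such that
$$s'=\sup_{f\in K}\int_{[\|f\|\ge c]}\|f\|\,d\mu<s.$$
Then choose disjoint good sets $A_1,\dots,A_n$ such that the complement $A_0$ of their union has $c\mu(A_0)<s-s'$. Put $g=\sum_{i=1}^nx_{A_i}1_{A_i}$. For $f\in\bigcap_iV_{A_i}$,
$$\|f-g\|_1\le s'+c\mu(A_0)+t\sum_{i=1}^n\mu(A_i)<s+t.$$
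So $\bigcap_iV_{A_i}$ and $U_g$ are disjoint members of $\mathcal U$, a contradiction. This proves (3.1).

Now let $K$ be uniformly integrable. Apply (3.1) on $B$ with the normalized measure. Since restriction to $B$ does not increase $\rho$, we get $\chi(1_BK)\le\mu(B)\rho(K)$.

Conversely, let $t$ exceed the supremum in (3.2), and fix $B\in\mathcal F^+$. There is a finite set $G$ of simple functions such that every $f\in K$ has
$$\int_B\|f-g\|\,d\mu<t\mu(B)$$
for some $g\in G$. Partition $B$ into finitely many cells on which all members of $G$ are constant. For such $f$ and $g$, some non-null cell $A$ has $m_A(\|f-g\|)<t$. The non-null cells, paired with the values of the members of $G$, show that $\rho(K)\le t$. This proves (3.2).

Finally, $\chi(\Delta_B)\le\chi(1_BK)/\mu(B)$, so (3.2) gives $\delta\le\rho$. ∎

The following examples, both on $[0,1]$, show that no constant in the theorem can be improved.

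**Example 3.4 (equality in (3.1) for all values).** Fix $a,b,c\ge0$, let $E=\ell^1$, and let $(r_k)$ be the Rademacher functions. Let $K$ consist of the functions
$$f_k=a2^k1_{[0,2^{-k}]}\,e_1+b\,r_k\,e_2+c\,e_{k+2}.$$
Clearly $u(K)\le a$. On a set bounded away from $0$, all but finitely many $f_k$ have oscillation at most $b$. The remaining ones are handled by Egorov's theorem, so $\beta(K)\le b$. The vectors $m_B(f_k)-ce_{k+2}$ form a bounded subset of a plane, so $\delta(K)\le c$.

For a fixed $g\in\mathcal L^1_E$, the coordinates $1$, $2$ and $k+2$ show that
$$\liminf_k\|f_k-g\|_1\ge a+b+c.$$
Thus $\chi(K)\ge a+b+c$. By (3.1), $(u,\beta,\delta)=(a,b,c)$ and $\chi(K)=a+b+c$.

Taking $a=0$ gives equality on the right of (3.3), and taking $a=b=0$ gives $\delta=\rho$.

**Example 3.5 (the factor $\frac12$).** Let $(C_k)$ be independent sets of measure $\eta\in(0,1)$, and put $f_k=\eta^{-1}1_{C_k}$. For every $A\in\mathcal F^+$ we have $m_A(f_k)\to1$ and $\operatorname{osc}_Af_k\to2(1-\eta)$. So this uniformly integrable set has $\rho\le1$ and $\beta\ge2(1-\eta)$.

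## 4. Limited Convergence

We now ask what can be concluded when the Bocce criterion is imposed only on the real functions $x^*f_k$.

As in [BGJ], let $\mathcal G$ consist of the functions $g:\Omega\times E\to\mathbb R$ with the following properties:

- each $g(\omega,\cdot)$ is weakly continuous and vanishes at $0$;
- $|g(\omega,x)|\le C\|x\|+\phi(\omega)$ for some constant $C$ and some integrable $\phi$;
- $g(\cdot,f(\cdot))$ is measurable for each $f\in\mathcal L^1_E$.

A sequence $(f_k)$ converges *limitedly* to $f_0$ if $\int g(\cdot,f_k-f_0)\,d\mu\to0$ for all $g\in\mathcal G$. It converges *scalarly in measure* if $x^*f_k\to x^*f_0$ in measure for all $x^*\in E^*$.

Limited convergence implies both weak convergence and scalar convergence in measure. By [BGJ, Theorems 3.5 and 3.8], the converse holds if $E^*$ has the RNP. The exact condition turns out to involve no measure at all.

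**Definition 4.1.** A *Cauchy family* in $E$ is a set $P\subset(B_E)^{\mathbb N}$ of weakly Cauchy sequences that is compact for the product of the norm topologies. For $p=(p_n)\in P$, let $\hat p\in E^{**}$ be its weak\* limit.

The space $E$ has the *countable separation property* (CS) if for each Cauchy family $P$ there is a countable $D\subset E^*$ such that
$$p\in P,\quad\hat p|_D=0\qquad\Longrightarrow\qquad\hat p=0.$$

A typical Cauchy family is the set of branches of a dyadic tree in $B_E$ all of whose branches are weakly Cauchy.

**Theorem 4.2.** *If $\mu$ is not purely atomic, the following are equivalent.*

- *(a) $E$ has (CS).*
- *(b) A sequence $(f_k)$ in $\mathcal L^1_E$ converges limitedly to $f_0$ if and only if it converges weakly to $f_0$ and $(x^*f_k)$ satisfies the sequential Bocce criterion for each $x^*\in E^*$.*
- *(c) Every weakly precompact sequence in $\mathcal L^1_E$ that converges scalarly in measure to some $f_0\in\mathcal L^1_E$ converges limitedly to $f_0$.*

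*The implications (a) $\Rightarrow$ (c) $\Rightarrow$ (b) hold for every $\mu$.*

It matters that (b) uses the true weak topology. If one tests only against strongly measurable $b$, as [BGJ, Theorem 3.8] also allows, then the RNP of $E^*$ is necessary [BGJ, Remark 5.4]. It is likewise necessary for passing from scalar convergence of uniformly bounded sequences to weak convergence almost everywhere [DG2, Theorem 3.2]. For functions with values in one weakly compact set, no condition on $E$ is needed [DG2, Theorem 3.4].

The proof uses two known results and two lemmas.

**Fact 4.3** [Bo]. *If $K\subset\mathcal L^1_E$ is weakly precompact, so is $\{1_Af:f\in K,\ A\in\mathcal F\}$. If $E$ contains no copy of $\ell^1$, every uniformly integrable subset of $\mathcal L^1_E$ is weakly precompact.*

The first assertion is [Bo, Proposition 10]. The second is also due to Maurey and Pisier.

**Fact 4.4** [T, Theorem 1]; see also [DRS]. *If $(h_k)$ is a uniformly bounded sequence in $\mathcal L^1_E$, there are $g_n\in\operatorname{co}\{h_k:k\ge n\}$ such that, for almost every $\omega$, the sequence $(g_n(\omega))$ either is weakly Cauchy or has a tail equivalent to the unit vector basis of $\ell^1$.*

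If $(h_k)$ is weakly Cauchy, the second alternative occurs only on a null set. Otherwise, one tail and one lower $\ell^1$-estimate would serve on a set of positive measure. Integration would then make a tail of the weakly Cauchy sequence $(g_n)$ equivalent to the $\ell^1$ basis.

We also use the following extension remark. Let $F\subset E$ be a separable closed subspace, and let $b_0:\Omega\to F^*$ be bounded and weak\* measurable. The Hahn–Banach theorem in $\mathcal L^1_E$ provides $b\in\mathcal L^\infty_{E^*}[E]$ such that
$$\langle b,f\rangle=\langle b_0,f\rangle\ \text{ a.e., for each }f\in\mathcal L^1_F.\tag{4.1}$$

**Lemma 4.5.** *A uniformly integrable sequence $(f_k)$ converges limitedly to $0$ if and only if $\int|\langle b,f_k\rangle|\,d\mu\to0$ for each $b\in\mathcal L^\infty_{E^*}[E]$.*

*Proof.* Necessity holds because $|\langle b(\omega),x\rangle|$ defines a member of $\mathcal G$.

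For sufficiency, fix $g\in\mathcal G$ and $\epsilon>0$. We may assume that all $f_k$ take values in a separable closed subspace $F$. Let $S=B_{F^*}$, a compact metrizable space in the weak\* topology. Let $\Gamma_n$ be the set of $(\omega,y_1^*,\dots,y_n^*)\in\Omega\times S^n$ such that, for all $x\in F$,
$$|g(\omega,x)|>\epsilon\quad\Longrightarrow\quad\max_i|y_i^*(x)|\ge1/n.$$
By continuity it suffices to test $x$ in a countable dense subset of $F$. Hence $\Gamma_n$ is product measurable.

By the projection and selection theorems [CV, III.22 and III.23], the projection $\Omega_n$ of $\Gamma_n$ is measurable, and $\Gamma_n$ has a measurable selection $(b_1,\dots,b_n)$ over $\Omega_n$. Put $b_i=0$ elsewhere. The sets $\Omega_n$ increase, and they cover $\Omega$ because each $g(\omega,\cdot)$ is weakly continuous at $0$. Now
$$\big[|g(\cdot,f_k)|>\epsilon\big]\subset(\Omega\setminus\Omega_n)\cup\bigcup_{i\le n}\big[|\langle b_i,f_k\rangle|\ge1/n\big].$$
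By (4.1) and the hypothesis, $g(\cdot,f_k)\to0$ in measure. This sequence is uniformly integrable, so its integrals tend to $0$. ∎

The next lemma produces a measure from the failure of (CS). Its minimax step follows Kelley's argument for intersection numbers [Ke]. The use of Baire category in a space of measures is familiar from the theory of sets of uniqueness [KL].

For $R\subset P\times S$, write $R_p\subset S$ and $R^s\subset P$ for its sections.

**Lemma 4.6.** *Let $P$ and $S$ be nonempty compact metrizable spaces, and let $R\subset P\times S$ be an $F_\sigma$ set. Exactly one of the following holds.*

- *(i) Some Borel probability $\nu$ on $S$ has $\nu(R_p)>0$ for every $p\in P$.*
- *(ii) Some Borel probability $\lambda$ on $P$ has $\lambda(R^s)=0$ for every $s\in S$.*

*Proof.* Fubini's theorem shows that both cannot hold.

Call $V\subset P$ *charged* if some probability $\nu$ has $\nu(R_p)>0$ for all $p\in V$. Countable unions of charged sets are charged, so there is a largest charged open set. Suppose that (i) fails. The complement $Q$ of this open set is then nonempty and compact, and no nonempty relatively open subset of $Q$ is charged.

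Let $\mathcal P(Q)$ be the compact metrizable space of probabilities on $Q$. For a closed set $C\subset R$ and $\epsilon>0$, put
$$G(C,\epsilon)=\{\lambda\in\mathcal P(Q):\sup_s\lambda(C^s)<\epsilon\}.$$
This set is convex. It is open, because $(\lambda,s)\mapsto(\lambda\otimes\delta_s)(C)$ is upper semicontinuous and $S$ is compact.

We claim that every nonempty relatively open $V\subset Q$ carries a finitely supported member of $G(C,\epsilon)$. Suppose not, and let $J\subset V$ be finite and nonempty. Every probability on $J$ gives mass at least $\epsilon$ to one of the finitely many sets $J\cap C^s$. By von Neumann's minimax theorem, there is a finitely supported probability $\nu$ on $S$ with
$$\nu(C_p)\ge\epsilon\qquad(p\in J).$$
For each $p$ this is a closed condition on $\nu$, since $C_p$ is closed. By compactness, one $\nu$ satisfies it for all $p\in V$. Then $V$ is charged, a contradiction.

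By the claim, the closure of $G(C,\epsilon)$ contains every Dirac measure on $Q$. Being convex, this closure is all of $\mathcal P(Q)$. Write $R=\bigcup_mC_m$ with each $C_m$ closed. Baire's theorem gives $\lambda\in\bigcap_{m,j}G(C_m,1/j)$, and this $\lambda$ satisfies (ii). ∎

*Proof of Theorem 4.2.*

**(a) $\Rightarrow$ (c).** We may take $f_0=0$. By uniform integrability, $\|x^*f_k\|_1\to0$ for every $x^*$. Suppose that $(f_k)$ is not limitedly null. Lemma 4.5 gives $b$, bounded by $1$, with
$$\limsup_k\int|\langle b,f_k\rangle|\,d\mu>0.$$
Pass to a subsequence, change the sign of $b$ if necessary, and use uniform integrability to truncate. After rescaling, we obtain $c>0$ and $B_E$-valued functions $h_k=1_{A_k}f_k$ with
$$\int\langle b,h_k\rangle\,d\mu\ge c.$$
Still $\|x^*h_k\|_1\to0$. By Fact 4.3 we may assume that $(h_k)$ is weakly Cauchy.

Let $(g_n)$ be given by Fact 4.4, and choose $B_E$-valued simple functions $s_n$ with $\|s_n-g_n\|_1<2^{-n}$. Then $(s_n(\omega))$ is weakly Cauchy almost everywhere, and
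$$\liminf_n\int\langle b,s_n\rangle\,d\mu\ge c,\qquad\|x^*s_n\|_1\to0\quad(x^*\in E^*).\tag{4.2}$$

Consider the measurable map $s=(s_n)$ from $\Omega$ to the compact metrizable space $X=\prod_ns_n(\Omega)$, and let $\tau$ be its distribution. Let $F$ be the closed span of the values of all the $s_n$. The members of $X$ that are not weakly Cauchy form the projection of a Borel subset of $X\times B_{F^*}$. This projection is analytic, hence $\tau$-measurable [K, 21.10]. Every Borel subset of it has a null preimage under $s$, so it is $\tau$-null. By regularity, there is a Cauchy family $P\subset X$ with $\tau(P)>1-c/2$.

Let $D$ be given by (CS). For each $x^*\in D$, the almost everywhere limit of $x^*s_n$ is $0$, by (4.2). Since $D$ is countable, $(s_n(\omega))$ is weakly null for almost every $\omega\in s^{-1}(P)$. Bounded convergence gives
$$\limsup_n\int\langle b,s_n\rangle\,d\mu\le c/2,$$
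contrary to (4.2).

**(c) $\Rightarrow$ (b).** Let $(f_k)$ converge weakly to $f_0$. By Theorems 2.4 and 2.5, $(x^*f_k)$ satisfies the sequential Bocce criterion if and only if it converges in measure to $x^*f_0$. Thus (c) gives sufficiency in (b). Necessity holds in every Banach space.

**(b) $\Rightarrow$ (a).** Suppose that a Cauchy family $P$ witnesses the failure of (CS). The closed span $F$ of the terms of its members is separable. Put $S=B_{F^*}$, with the weak\* topology, and
$$C_m=\{(p,y^*)\in P\times S:|y^*(p_n)|\ge1/m\text{ for all }n\ge m\}.$$
These sets are closed, and their union is
$$R=\{(p,y^*):\hat p(y^*)\ne0\}.$$
The projections $P_m$ of $C_m$ are compact and cover $\{p:\hat p\ne0\}$. Functionals on $F$ extend to $E$. So we can fix $m$ such that every countable subset of $F^*$ is annihilated by some $\hat p$ with $p\in P_m$.

Apply Lemma 4.6 to $R\cap(P_m\times S)$. Suppose that (i) holds. For $\varphi$ in a countable dense subset of $C(S)$, define $y_\varphi^*\in F^*$ by
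$$y_\varphi^*(x)=\int_S\varphi(y^*)\,y^*(x)\,d\nu(y^*).$$
By bounded convergence, $\hat p(y_\varphi^*)=\int_S\varphi\,\hat p\,d\nu$. Some $\hat p$ with $p\in P_m$ annihilates all the $y_\varphi^*$, and so vanishes $\nu$-almost everywhere on $S$. This contradicts $\nu(R_p)>0$.

Therefore (ii) holds. There is a probability $\lambda$ on $P_m$ such that
$$\hat p(x^*)=0\ \text{ for }\lambda\text{-a.e. }p,\qquad\text{for each }x^*\in E^*.\tag{4.3}$$

Let $\Omega_0\in\mathcal F^+$ be atomless. On $\Omega_0$, with the normalized measure, choose a measurable map $\omega\mapsto p^\omega\in P_m$ with distribution $\lambda$, and a sequence $(r_n)$ of independent symmetric signs. Put
$$f_n(\omega)=r_n(\omega)\,p_n^\omega\quad\text{on }\Omega_0,\qquad f_n=0\quad\text{elsewhere}.$$
Such a use of signs goes back to [BH, Proposition 4.1].

For each $b\in\mathcal L^\infty_{E^*}[E]$, the functions $\langle b(\omega),p_n^\omega\rangle$ converge pointwise and boundedly on $\Omega_0$. Since $(r_n)$ is weakly null in $L^2$, it follows that $\int\langle b,f_n\rangle\,d\mu\to0$. Thus $(f_n)$ is weakly null. By (4.3), $x^*f_n\to0$ almost everywhere for each $x^*$, so $(x^*f_n)$ satisfies the sequential Bocce criterion.

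Finally, choose a measurable $b_0:\Omega_0\to S$ with $(p^\omega,b_0(\omega))\in C_m$ [CV, III.22], and put $b_0=0$ elsewhere. Extending it as in (4.1), we get
$$\int|\langle b,f_n\rangle|\,d\mu\ge\mu(\Omega_0)/m\qquad(n\ge m).$$
So $(f_n)$ is not limitedly null, and (b) fails. ∎

**Remark 4.7.** Lemma 4.5 and Theorem 2.5 also give a form of (b) valid in every Banach space. A weakly convergent sequence converges limitedly if and only if $(\langle b,f_k\rangle)$ satisfies the sequential Bocce criterion for each $b\in\mathcal L^\infty_{E^*}[E]$. Theorem 4.2 says exactly when constant functions $b$ suffice.

## 5. Spaces with the Countable Separation Property

Property (CS) is invariant under isomorphisms and passes to closed subspaces and finite direct sums. By the Hahn–Banach theorem, it can be checked on separable subspaces. We first give the basic obstruction.

**Example 5.1 (weak and scalarly in measure $\not\Rightarrow$ limited).** Let $\Delta=\{0,1\}^{\mathbb N}$ and $E=C(\Delta)$. For $\sigma\in\Delta$, let $p_n^\sigma$ be the indicator of the set of points that agree with $\sigma$ in the first $n$ coordinates. The sequences $p^\sigma$ form a Cauchy family, and
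$$\hat p^{\,\sigma}(\nu)=\nu(\{\sigma\})\qquad(\nu\in C(\Delta)^*).$$
Countably many measures have only countably many atoms. Hence $C(\Delta)$ fails (CS), and so does every space containing $C[0,1]$.

**Theorem 5.2.**

1. *If $E$ is weakly sequentially complete, or if $E^*$ has the RNP, then $E$ has (CS).*
2. *A space containing no copy of $\ell^1$ has (CS) if and only if its dual has the RNP.*
3. *A Banach lattice has (CS) if and only if it has no subspace isomorphic to $C[0,1]$.*

Thus Theorem 4.2 contains [BGJ, Theorem 3.8] in its weak-topology form and, by Fact 4.3, also [BGJ, Theorem 3.5]. It applies as well to $\ell^1$, $L^1$, $L^1\oplus c_0$ and all preduals of von Neumann algebras. It also shows that (b) fails in the James tree space.

For part (3) we need a theorem of Lotz and Rosenthal.

**Fact 5.3** [LR]. *If a Banach lattice has a separable closed sublattice whose dual has no weak order unit, then it contains a subspace isomorphic to $C(\Delta)$.*

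*Proof of Theorem 5.2.* For (1), we may assume that $E$ is separable. If $E$ is weakly sequentially complete, every $\hat p$ lies in $E$, so any countable norming set serves as $D$. If $E^*$ has the RNP, it is separable [DU, VII.2.8], and any countable dense subset serves.

For (2), suppose that $E^*$ fails the RNP. By [DG1] (see [BGJ, Remark 5.4]), there is a uniformly bounded sequence in $\mathcal L^1_E$ over $[0,1]$ that is null in the Pettis norm but not weakly null. If $E$ contains no copy of $\ell^1$, this sequence is weakly precompact by Fact 4.3. So condition (c) of Theorem 4.2 fails, and with it (CS). The converse is part (1).

For (3), necessity is Example 5.1. Conversely, suppose that the lattice $E$ does not contain $C[0,1]$. Then it does not contain $C(\Delta)$, into which $C[0,1]$ embeds. Given a Cauchy family $P$, choose a separable closed sublattice $F$ containing all its terms. By Fact 5.3, $F^*$ has a weak order unit $w\ge0$.

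For $0\le v\in F^*$, let $L_v$ be the Hausdorff completion of $F$ under the seminorm $x\mapsto v(|x|)$. This is a separable abstract $L$-space, so it is weakly sequentially complete. Its dual is the ideal
$$I_v=\bigcup_j\,[-jv,jv]\subset F^*.$$
Choose a countable $D\subset I_w$ that separates the points of $L_w$.

Let $p\in P$ satisfy $\hat p|_D=0$. The weak limit of $(p_n)$ in $L_w$ is then $0$, so $\hat p$ vanishes on $I_w$. Now fix $v\ge0$, and let $z$ be the weak limit of $(p_n)$ in $L_v$. Since $w$ is a weak order unit, the functionals $v\wedge jw$ increase to $v$ and so converge to it pointwise on $F$. They are bounded in $L_v^*$, so they converge pointwise on $L_v$ as well. Hence
$$\hat p(v)=v(z)=\lim_j(v\wedge jw)(z)=\lim_j\hat p(v\wedge jw)=0.$$
Thus $\hat p=0$. Extending the members of $D$ to $E$ completes the proof. ∎

**Remark 5.4.** In each positive case above, a separable space admits one set $D$ that serves for all Cauchy families. We do not know whether this is true of every separable space with (CS).
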